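\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\VE}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Polyharmonic Functions in Cones\\ and the Asymptotics of Quadrant Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any zero-drift walk with finitely many steps in any convex cone, we construct a basis of the discrete polyharmonic functions of polynomial growth, and show that each basis element converges to a continuous polyharmonic function. Nessmann obtained such a basis for small steps in the quarter plane, assuming a finite group and an integer growth exponent. We prove that these two assumptions are necessary for the rational shape of his basis. We then show that the number of quadrant walks between two points always has a complete asymptotic expansion with polyharmonic coefficients, also for large steps. For small steps, this expansion is free of logarithms if and only if the group is finite.
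\end{abstract}

\section{Introduction and Motivation}
Consider a random walk with finitely many steps and zero drift, and let $q(x,y;n)$ be the probability that it goes from $x$ to $y$ in $n$ steps without leaving the open quarter plane. Denisov and Wachtel \cite{DW} showed that, periodicity and reachability aside, $q(x,y;n)$ is of order $n^{-1-\pi/\theta}$, where $-\cos\theta$ is the correlation coefficient of a step. The prefactor is a product of discrete harmonic functions. Chapon, Fusy and Raschel \cite{CFR} proposed that this is the first term of a complete expansion in powers of $n$, with coefficients that are \emph{polyharmonic}, that is, annihilated by a power of the discrete Laplacian.

These functions were studied by Nessmann \cite{N} for walks with small steps. He describes all of them as formal power series, but the basis he obtains in general has no continuous counterpart. His main construction \cite[Sec.~6]{N} assumes that the group of the walk is finite and that $\pi/\theta\in\Z$. It yields a basis with generating functions
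\begin{equation}\label{eq:shape}
H_n^k(w_1,w_2)=\frac{\text{polynomial}}{(1-w_1)^\alpha(1-w_2)^\alpha},
\end{equation}
which converge to Laplace transforms of continuous polyharmonic functions. He leaves open the cases of an infinite group, of large steps and of higher dimension, as well as the existence of the expansion.

Several special cases are known. Harmonic functions for some walks with large steps are constructed in \cite{HRT,Ho}, and the existence of a positive harmonic polynomial is characterized in \cite{HR,DEW}, following \cite{Ra}. Complete expansions have been proven in dimension one \cite{DTW,Ta} and for orbit-summable models \cite{N3}. Elvey Price, Nessmann and Raschel \cite{ENR} obtained them for the Kreweras walk and for a one-parameter family with infinite group, where they discovered logarithmic terms. Their method applies to small-step models with a decoupling function. We know of no result covering all small-step models.

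In this article we remove all of the hypotheses above from the existence of a basis with a scaling limit. We then show that every zero-drift quadrant walk with finitely many steps satisfies
\begin{equation}\label{eq:intro}
q(x,y;n)\sim\sum_{\sigma\in\mathcal E}\ \sum_{l=0}^{l_\sigma}V_{\sigma,l}(x,y)\frac{\log^l n}{n^{1+\sigma}},\qquad
\mathcal E=\{k\pi/\theta+j:\ k\ge1,\ j\ge0\},
\end{equation}
with coefficients built from this basis. For small steps, three properties turn out to be equivalent: the group is finite; there are polyharmonic polynomials of every order; and (\ref{eq:intro}) contains no logarithms. We only treat functions of polynomial growth, which is the natural class for a scaling limit, so the description of all formal solutions in \cite{N} remains complementary to our results. The article is organized as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes the setting.
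\item In Section~\ref{sec:general} the basis is constructed for convex cones in any dimension (Thm.~\ref{thm:basis}). The argument adapts the compactness method for Liouville theorems in homogenization \cite{AL,AKM}, which has been used for plane sectors in \cite{JRS}.
\item In Section~\ref{sec:poly} we determine exactly when functions of the shape (\ref{eq:shape}) exist, and give a closed formula for them (Thm.~\ref{thm:poly}).
\item In Section~\ref{sec:exp} we prove (\ref{eq:intro}) (Thm.~\ref{thm:exp}), using a lattice version of the Sommerfeld integrals of diffraction theory.
\item In Section~\ref{sec:logs} the logarithms are related to the group (Thm.~\ref{thm:logs}).
\item Section~\ref{sec:outlook} lists what remains open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
We make the following assumptions throughout.
\begin{enumerate}
\item[(i)] The step set $\mathcal S\subset\Z^d$, $d\ge2$, is finite and spans $\R^d$. The step $s$ has probability $p_s>0$.
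\item[(ii)] The drift $\sum p_ss$ is zero.
\item[(iii)] $\K\ne\R^d$ is a nonempty open convex cone.
\end{enumerate}
Let $\Lambda$ be the lattice generated by $\mathcal S$. Its cosets in $\Z^d$ do not interact, so we fix one and let $\VE$ be its intersection with $\K$. Functions on $\VE$ are extended by $0$. We put
\[
\triangle_0f(x)=\sum_s p_sf(x+s)-f(x),\qquad \triangle f=(\triangle_0f)|_{\VE},
\]
and call $f$ \textbf{$n$-polyharmonic} if $\triangle^nf=0$, and \textbf{strictly} so if also $\triangle^{n-1}f\neq0$. Thus each iterate satisfies the Dirichlet condition, as in the functional equation of \cite{N}. A star refers to the reversed steps, so that $\triangle^*$ is the transpose of $\triangle$ for the pairing $(f,g)=\sum_\VE fg$. The walk leaves every finite set, so the maximum principle holds and Dirichlet problems on finite sets are uniquely solvable. In particular, a harmonic function tending to $0$ at infinity vanishes.

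Lengths, polar coordinates and the continuous Laplacian $\Delta$ refer to the norm $|x|^2=x^T\Sigma^{-1}x$, where $\Sigma$ is the covariance matrix of a step. With $\br x=1+|x|$, let $X_\gamma$ and $Y_\gamma$ be the spaces of functions on $\VE$ with norms $\sup|f|\br x^{-\gamma}$ and $\sum|f|\br x^\gamma$.

Let $(\varphi_k)_{k\ge1}$ be an orthogonal basis of Dirichlet eigenfunctions on the spherical section of $\K$, with eigenvalues $\alpha_k(\alpha_k+d-2)$, $\alpha_1\le\alpha_2\le\cdots$. We call the $\alpha_k$ the \emph{exponents}. As $\K$ lies in a half-space, $\alpha_1\ge1$. The functions
\[
U_n^k=\frac{r^{\alpha_k+2n-2}\,\varphi_k}{\prod_{j=1}^{n-1}2j(\alpha_k+d/2+j-1)},\qquad U_0^k=0,
\]
vanish on $\partial\K$ and satisfy $\frac12\Delta U_n^k=U_{n-1}^k$. We need two standard facts. First,
\begin{equation}\label{eq:reg}
|\nabla^jU_n^k(x)|\le C|x|^{\alpha_k+2n-3}\dist(x,\partial\K)^{1-j}.
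\end{equation}
For $n=1$, $j=0$ this follows by comparison in a half-ball on a supporting hyperplane; interior estimates and the product rule give the rest. Second, let $U$ be harmonic in $\K\cap\{|x|<3/4\}$, bounded by $1$ and zero on $\partial\K$. Let $\gamma$ not be an exponent and let $\gamma'$ be the least exponent above it. Then there are $a_k$ with
\begin{equation}\label{eq:taylor}
\Big|U(x)-\sum_{\alpha_k<\gamma}a_kU_1^k(x)\Big|\le C_0|x|^{\gamma'}\qquad(|x|\le1/4),
\end{equation}
where $C_0$ is independent of $U$. Indeed, separation of variables gives this in the quadratic mean on spheres, and the left side, extended by $0$, is subharmonic.

\section{A general solution}\label{sec:general}
Fix $0<\kappa<1$. Let $\rho(x)=2\max_s|s|+\min_{\mathbf n}\br{\mathbf n,x}_{\Sigma^{-1}}$, where $\mathbf n$ runs over the inner unit normals of the supporting hyperplanes of $\K$. On $\K$ we have $\rho\asymp1+\dist(x,\partial\K)\le C\br x$. Using the normal which is minimal at $x$ to bound $\rho(x+s)$, Taylor's formula and the zero drift give
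\begin{equation}\label{eq:barrier}
\triangle_0\rho^\kappa\le-c\rho^{\kappa-2}\quad\text{on }\VE .
\end{equation}
We write $B_R=\VE\cap\{|x|<R\}$, $|f|_R=\sup_{B_R}|f|$ and
\[
[g]_\gamma=\sup_\VE|g|\,\br x^{\kappa-\gamma}\rho^{2-\kappa}.
\]
Note that $[g]_\gamma\le C\|g\|_{X_{\gamma-2}}$. The weight also allows for larger errors near the boundary.

\begin{lemma}\label{lem:compact}
Let $R_j\to\infty$, $|f_j|_{R_j}\le1$ and $|\triangle f_j|\le o(1)R_j^{-\kappa}\rho^{\kappa-2}$ on $B_{R_j}$. Then, along a subsequence, $|f_j-U(\cdot/R_j)|_{R_j/2}\to0$ for some $U$ as in (\ref{eq:taylor}).
\end{lemma}
\begin{proof}
We drop the index $j$ and may assume $f$ real. For $x\in B_{3R/4}$, compare $\pm f(y)$ on $|y-x|<R/8$ with $A(\rho(y)/R)^\kappa+64|y-x|^2/R^2$. By (\ref{eq:barrier}) and $\rho\le CR$, this is a supersolution for large $A$. Hence $|f(x)|\le A(\rho(x)/R)^\kappa$.

Now fix $\eta>0$ and let $x,y\in B_{3R/4}$ be at distance at least $2\eta R$ from $\partial\K$. Let $S_t=\sum_sN_s(t)s$, with independent Poisson processes $N_s$ of rates $p_s$. Near $x$ and $y$ we have $|\triangle f|\le C_\eta R^{-2}$. By Dynkin's formula and Doob's inequality,
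\[
f(x)=\mathbb E\,(f\mathbf 1_{B_R})(x+S_t)+O_\eta(t/R^2),
\]
and likewise at $y$. Shifting $S_t$ by one step changes its law by $O(t^{-1/2})$ in total variation, and $x-y$ is a sum of $O(|x-y|)$ elements of $\pm\mathcal S$. Taking $t=R^{4/3}|x-y|^{2/3}$ gives $|f(x)-f(y)|\le C_\eta(|x-y|/R)^{2/3}$.

By Arzel\`a--Ascoli, a subsequence of the rescaled functions converges uniformly to a continuous $U$ vanishing on $\partial\K$. For a test function $\psi$ we have $R^2\triangle_0^*[\psi(\cdot/R)](Rx)\to\frac12\Delta\psi(x)$. So $U$ is weakly harmonic, and thus harmonic.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $\gamma\ge\kappa$ not be an exponent. Suppose that for all $\alpha_k<\gamma$ there are harmonic functions $h_1^k=U_1^k+o(\br x^{\alpha_k})$, and let $\mathcal H^\gamma$ be their span. Then:
\begin{enumerate}
\item[(a)] if $[g]_\gamma<\infty$, then $\triangle f=g$ has a solution with $\|f\|_{X_\gamma}\le C[g]_\gamma$;
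\item[(b)] every harmonic function in $X_\gamma$ lies in $\mathcal H^\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ex(R)=\min_{h\in\mathcal H^\gamma}|f-h|_R$, and fix $\tau<1/4$ with $C_0\tau^{\gamma'}\le\tau^\gamma/4$. We claim that there are $A,R_0$ such that, whenever $R\ge R_0$ and $\triangle f=g$ on $B_R$,
\begin{equation}\label{eq:decay}
\ex(\tau R)\le\tfrac12\tau^\gamma\ex(R)+A[g]_\gamma R^\gamma .
\end{equation}
Otherwise there are counterexamples $f_j,g_j$ with $A=j$ and $R_j\ge j$. Subtracting a minimizer and normalizing, we may assume $|f_j|_{R_j}=\ex(R_j)=1$. Then $[g_j]_\gamma R_j^\gamma\le1/j$, so Lemma~\ref{lem:compact} applies. With the $a_k$ from (\ref{eq:taylor}), the competitor $\sum a_kR_j^{-\alpha_k}h_1^k$ gives $\ex(\tau R_j)\le\tau^\gamma/4+o(1)$, a contradiction.

After enlarging $R_0$ we also have
\begin{equation}\label{eq:equiv}
\Big|\sum a_kh_1^k\Big|_r\asymp\sum|a_k|r^{\alpha_k}\qquad(r\ge R_0).
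\end{equation}
Let $r_i=\tau^{-i}R_0$, $R=r_I$ and $M=[g]_\gamma+R^{-\gamma}|f|_R$. Iterating (\ref{eq:decay}) gives $\ex(r_i)\le CMr_i^\gamma$ for $i\le I$. Let $h_{(i)}$ be a minimizer at radius $r_i$. By (\ref{eq:equiv}), the coefficient of $h_1^k$ in $h_{(i+1)}-h_{(i)}$ is $O(Mr_i^{\gamma-\alpha_k})$. As $\gamma>\alpha_k$, summing the geometric series yields
\begin{equation}\label{eq:camp}
|f-h_{(0)}|_{r_i}\le CMr_i^\gamma\qquad(0\le i\le I).
\end{equation}
For (a), let $f$ solve $\triangle f=g$ on $B_R$ and vanish elsewhere. Comparison with a multiple of $R^{\gamma-\kappa}\rho^\kappa$ gives $M\le C[g]_\gamma$. By (\ref{eq:camp}), a pointwise subsequential limit of $f-h_{(0)}$ as $I\to\infty$ is the desired solution. For (b), increase $\gamma$ slightly without changing $\mathcal H^\gamma$. Then $M\to0$ as $I\to\infty$, so $f=h_{(i)}$ on $B_{r_i}$ for every $i$. By (\ref{eq:equiv}) the $h_{(i)}$ coincide.
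\end{proof}

\begin{theorem}\label{thm:basis}
Assume (i)--(iii) and let $0<\delta<1$. There are functions $h_n^k$ on $\VE$, $n,k\ge1$, with
\begin{equation}\label{eq:basis}
\triangle h_1^k=0,\qquad\triangle h_{n+1}^k=h_n^k,\qquad h_n^k=U_n^k+O\big(\br x^{\alpha_k+2n-2-\delta}\big).
\end{equation}
For all $n$ and $\gamma$, the $h_j^k$ with $j\le n$ and $\alpha_k+2j-2\le\gamma$ form a basis of the space of $n$-polyharmonic functions in $X_\gamma$.
\end{theorem}
\begin{proof}
Increasing $\delta$ slightly, we may assume that no number $\alpha_k+2n-2-\delta$ is an exponent. Take $\kappa=1-\delta$ and write $\beta=\alpha_k+2n-2$. By (\ref{eq:reg}),
\[
|\triangle U_n^k-U_{n-1}^k|\le C\br x^{\beta-1}\rho^{-2}.
\]
Away from $\partial\K$ this is Taylor's formula, and within bounded distance of $\partial\K$ every term is $O(\br x^{\beta-1})$. So $[\triangle U_n^k-U_{n-1}^k]_{\beta-\delta}<\infty$.

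We first construct the $h_1^k$ by induction on $k$. Lemma~\ref{lem:solve}(a) with $\gamma=\alpha_k-\delta\ge\kappa$ only requires the earlier $h_1^l$. It gives $f\in X_\gamma$ with $\triangle f=-\triangle U_1^k$, and we put $h_1^k=U_1^k+f$. Next we use induction on $n$. We have $[h_{n-1}^k-\triangle U_n^k]_{\beta-\delta}<\infty$, so we can solve $\triangle f=h_{n-1}^k-\triangle U_n^k$ in $X_{\beta-\delta}$ and put $h_n^k=U_n^k+f$.

Let $h$ be $n$-polyharmonic of polynomial growth. By induction on $n$, $\triangle h$ is a finite combination of the $h_j^k$ with $j<n$. Subtracting the same combination of the $h_{j+1}^k$ from $h$ leaves a harmonic function, to which Lemma~\ref{lem:solve}(b) applies. Finally, the $U_j^k$ of a given degree are linearly independent. So the $h_j^k$ are independent, and the growth of a combination is that of its highest term.
\end{proof}

\noindent\textbf{Remark:} In the quarter plane $\alpha_k=k\pi/\theta$. Let $H_n^k=\sum h_n^k(x)w_1^{x_1-1}w_2^{x_2-1}$. For $\xi_1,\xi_2>0$, (\ref{eq:basis}) gives
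\[
\lim_{\mu\to0}\mu^{k\pi/\theta+2n}H_n^k(e^{-\mu\xi_1},e^{-\mu\xi_2})=\frac1{[\Z^2:\Lambda]}\int_\K U_n^k(x)e^{-\xi\cdot x}\,dx .
\]
This is the type of convergence proven in \cite[Sec.~6]{N}, now without any condition on the group, on $\theta$ or on the size of the steps.
\medskip

We will also need the dual form of Lemma~\ref{lem:solve}.

\begin{lemma}\label{lem:dual}
Let $\gamma\ge2$ not be an exponent. If $g\in Y_\gamma$ and $(g,h_1^{*k})=0$ for all $\alpha_k<\gamma$, then $\triangle w=g$ has a unique solution in $Y_{\gamma-2}$, and $\|w\|_{Y_{\gamma-2}}\le C\|g\|_{Y_\gamma}$.
\end{lemma}
\begin{proof}
For finitely supported $\psi$, solve $\triangle^*f=\psi$ with $\|f\|_{X_\gamma}\le C\|\psi\|_{X_{\gamma-2}}$. By Lemma~\ref{lem:solve}(b), $(g,f)$ is the same for all solutions $f\in X_\gamma$. It is therefore linear in $\psi$ and equals $(w,\psi)$ for some $w$, which satisfies the bound. Taking $f=\mathbf 1_{\{y\}}$ shows that $\triangle w(y)=g(y)$. Uniqueness follows from the maximum principle.
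\end{proof}

\section{Polynomial solutions and the group}\label{sec:poly}
From now on $\K$ is the quarter plane. In polar coordinates it is the sector $0<\phi<\theta$, with $\phi=0$ on the axis $x_2=0$. Put $\nu=\pi/\theta>1$, so that $\alpha_k=k\nu$ and $\varphi_k=\sin k\nu\phi$, and let $z=re^{i\phi}/\sqrt2$.

\subsection{The kernel near its double point}
We have $\triangle_0e^{-\xi\cdot x}=\ell(\xi)e^{-\xi\cdot x}$, where $\ell(\xi)=\sum p_se^{-s\cdot\xi}-1$. By the Morse lemma there are analytic coordinates $(u,v)$ near $0\in\mathbb C^2$ with
\[
\ell=uv,\qquad \xi\cdot x=uz+v\bar z+O(|\xi|^2|x|).
\]
We write $\lambda=uv$ and $\mathcal D=u\partial_u-v\partial_v$. For $j=1,2$ there is a nontrivial local analytic involution $\iota_j$ preserving $\ell$ and $\xi_j$, since the diagonal entries of the Hessian of $\ell$ are nonzero. To first order, $\xi_j$ is a positive multiple of $ue^{i\theta_j}+ve^{-i\theta_j}$, where $\theta_1=0$ and $\theta_2=\theta$. Hence $\iota_j$ exchanges the axes $u=0$ and $v=0$, and lifts to the involution
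\begin{equation}\label{eq:iota}
(\log u,\log v)\mapsto(\log v-2i\theta_j+a_j,\ \log u+2i\theta_j-a_j),
\end{equation}
with $a_j$ analytic and $a_j(0)=0$.

For \textbf{small steps}, $\mathcal S\subseteq\{-1,0,1\}^2$, the $\iota_j$ are birational in the variables $e^{\xi_1},e^{\xi_2}$. The group of birational maps they generate is the \textbf{group} of the walk. The following lemma is a local form of the usual elliptic parametrization; see \cite{EHR} for the related study of finite groups through a limit of the curve.

\begin{lemma}\label{lem:normal}
For small steps, the coordinates can be chosen such that $\iota_1(u,v)=(v,u)$ and $\iota_2(u,v)=(e^{-2i\theta(\lambda)}v,e^{2i\theta(\lambda)}u)$, with $\theta(\lambda)$ analytic and $\theta(0)=\theta$. The group is finite if and only if $\theta(\lambda)$ is constant, and then $\theta\in\pi\Q$.
\end{lemma}
\begin{proof}
Write $d\xi_1\wedge d\xi_2=\omega\,du\wedge dv$, and let $\omega_0(uv)$ be the diagonal part of the series $\omega$. Then $\omega=\omega_0(1+\mathcal Dg)$ with $g$ analytic, $g(0)=0$. After replacing $(u,v)$ by $(ue^g,ve^{-g})$, the area form is $\omega_0(\lambda)\,d\log u\wedge d\lambda$. For small steps, $\iota_1$ sends $\xi_2$ to $-\xi_2$ plus a function of $\xi_1$, and symmetrically for $\iota_2$. So both reverse the area form. This means $\mathcal Da_j=0$, that is, $a_j$ depends on $\lambda$ only. Passing to $(ue^{-a_1/2},ve^{a_1/2})$ gives the normal form. It shows that the group is finite exactly if $\theta(\lambda)$ is a constant in $\pi\Q$.

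It remains to see that a constant value must lie in $\pi\Q$. Let $D_\lambda=\{\xi\in\R^2:\ell\le\lambda\}$, and let $D_\lambda^+$ be the part where $\partial_1\ell,\partial_2\ell>0$. As $\ell$ is proper with positive definite Hessian, both areas are real analytic in $\lambda>0$. For small $\lambda$, their derivatives are the integrals of $\omega_0\,du/u$ over the oval $\partial D_\lambda$, which winds once around $u=0$, and over an arc of it. This arc joins a fixed point of $\iota_1$, where $u^2=\lambda$, to one of $\iota_2$, where $u^2=e^{-2i\theta}\lambda$. Hence
\begin{equation}\label{eq:ratio}
|D_\lambda^+|=c\,|D_\lambda|\quad\text{with}\quad c\equiv\pm\theta/2\pi\pmod{1/2},
\end{equation}
first for small $\lambda$ and then for all $\lambda>0$. Now rescale by $1/\log\lambda$ and let $\lambda\to\infty$. At almost every point, each defining inequality is eventually decided by its largest exponential term. So both rescaled sets, which are uniformly bounded, converge almost everywhere to finite unions of rational polygons. Thus $c\in\Q$.
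\end{proof}

\subsection{The criterion}
Assume small steps, and let $m\in\{1,2,\dots,\infty\}$ be the order of vanishing of $\theta(\lambda)-\theta$ at $0$. By Lemma~\ref{lem:normal}, $m=\infty$ exactly for finite groups. We say that $h$ has \textbf{polynomial type} if it is a finite sum of products $f_1(x_1)f_2(x_2)$ of eventually polynomial sequences. For $\Lambda=\Z^2$, this says that its generating function has the shape (\ref{eq:shape}). The operator $\triangle$ preserves this class.

\begin{lemma}\label{lem:type}
A polyharmonic function $h$ of polynomial type agrees on $\VE$ with a polynomial vanishing on both axes.
\end{lemma}
\begin{proof}
By induction, $\triangle h$ is a polynomial. Let $P$ be the polynomial which agrees with $h$ for large $x_1$ and $x_2$. Then $D=h-P$ satisfies $\triangle_0D=0$ on $\VE$, and is eventually polynomial on each row $x_2=j\ge0$. Suppose $j$ is the highest row on which it is not eventually $0$. The equation on row $j+1$ gives $\sum_ip_{i,-1}D(x_1+i,j)=0$ for large $x_1$, which is impossible as $\sum_ip_{i,-1}>0$. The same holds for columns. So $P$ vanishes on both axes, $D$ has finite support, and $D=0$ by the maximum principle.
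\end{proof}

In the coordinates of Lemma~\ref{lem:normal}, expand
\[
e^{-\xi\cdot x}=\sum_{a,b\ge0}e_{ab}(x)u^av^b=E_0(x;\lambda)+\sum_{j\ge1}\big(E_j(x;\lambda)u^j+E_{-j}(x;\lambda)v^j\big).
\]
Here $e_{ab}$ is a polynomial with leading part $(-z)^a(-\bar z)^b/(a!\,b!)$, and $\triangle_0E_j=\lambda E_j$. On the axis $x_2=0$ the exponential is invariant under $\iota_1$, and on $x_1=0$ under $\iota_2$. Therefore
\begin{equation}\label{eq:walls}
E_j=E_{-j}\ \text{ on }x_2=0,\qquad E_j=e^{2ij\theta(\lambda)}E_{-j}\ \text{ on }x_1=0 .
\end{equation}

\begin{theorem}\label{thm:poly}
For small steps, a strictly $n$-polyharmonic function of polynomial type exists if and only if $\theta\in\pi\Q$ and $n\le m$. If $j=k\nu\in\Z$ and $n\le m$, then in Thm.~\ref{thm:basis} one can take
\begin{equation}\label{eq:explicit}
h_n^k=\frac{(-\sqrt2)^jj!}{2i}\,[\lambda^{n-1}]\,(E_j-E_{-j}).
\end{equation}
In particular, such functions exist for every $n$ if and only if the group is finite. All $h_n^k$ can be chosen of polynomial type if and only if the group is finite and $\pi/\theta\in\Z$.
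\end{theorem}
\begin{proof}
If $j=k\nu\in\Z$, then $e^{2ij\theta(\lambda)}=1+O(\lambda^m)$. So the polynomials (\ref{eq:explicit}) vanish on both axes by (\ref{eq:walls}). Their leading parts are the $U_n^k$, and $\triangle_0E_{\pm j}=\lambda E_{\pm j}$ gives the recursion in (\ref{eq:basis}).

Conversely, let $h$ be strictly $n$-polyharmonic of polynomial type, and put $g=\sum_{a<n}\lambda^a\triangle^{n-1-a}h$. By Lemma~\ref{lem:type}, the coefficients of $g$ are polynomials vanishing on both axes, and $\triangle_0g\equiv\lambda g\pmod{\lambda^n}$. The leading part of a polynomial in the kernel of $\triangle_0$ is harmonic, so the $E_j(\cdot;0)$, $j\in\Z$, span this kernel. Subtracting and dividing by $\lambda$ repeatedly, we get a finite sum $g\equiv\sum c_j(\lambda)E_j\pmod{\lambda^n}$.

On each axis $E_j(\cdot;0)$ has degree exactly $|j|$. Hence (\ref{eq:walls}) forces, modulo $\lambda^n$,
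\[
c_0\equiv0,\qquad c_j+c_{-j}\equiv0,\qquad e^{2ij\theta(\lambda)}c_j+c_{-j}\equiv0\qquad(j\ge1).
\]
As $\triangle^{n-1}h\ne0$, we have $c_j(0)\ne0$ for some $j\ge1$. Then $e^{2ij\theta(\lambda)}\equiv1\pmod{\lambda^n}$, so $\theta\in\pi\Q$ and $m\ge n$. The last two statements follow from Lemma~\ref{lem:normal} and the fact that $h_1^1$ has growth exponent $\nu$.
\end{proof}

\subsection{Example: decoupling with an infinite group}
Give the steps $\pm(1,1)$, $\pm(1,-1)$, $\pm(1,0)$, $\pm(0,1)$ the probabilities $\frac1{156},\frac{25}{156},\frac6{156},\frac{46}{156}$. Then $\theta=\pi/3$. All four diagonal steps occur, so the limit sets in the proof of Lemma~\ref{lem:normal} are the square $|\xi_1|+|\xi_2|\le1$ and a quarter of it. This is incompatible with (\ref{eq:ratio}), so the group is infinite. Nevertheless, with $a=3x_1$ and $b=2x_2$, the polynomials
\[
h=ab(a+b),\qquad g=ab(a+b)(a^2+ab+b^2)-\tfrac52a^2b
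\]
satisfy $\triangle h=0$ and $\triangle g=\frac{288}{13}h$. Thus $2\le m<\infty$. The functional equation of \cite{N} for $g$ then provides a rational decoupling function for $h$. So the conjecture in \cite{N2} that decoupling requires a finite group fails for a single step of the construction. By Thm.~\ref{thm:poly}, the construction of functions of shape (\ref{eq:shape}) can be continued indefinitely only for a finite group.

\section{Complete asymptotic expansions}\label{sec:exp}
We return to arbitrary steps in the quarter plane. If all $s_j$ are divisible by $g$, we replace $x_j$ by $\lceil x_j/g\rceil$, which is an affine map on $\VE$ preserving positivity. So we may assume that each coordinate of the steps has greatest common divisor $1$.

Our aim is to expand the resolvent $G_\lambda=(\lambda-\triangle)^{-1}$ as $\lambda\downarrow0$. On bounded functions it has norm at most $1/\lambda$. By a \emph{monomial} we mean either $\lambda^j$ with an integer $j\ge0$, or $\lambda^\sigma\log^l\lambda$ with $\sigma\in\mathcal E$. Products of monomials are monomials, and all except $1$ have exponent at least $1$. A function with values in a Banach space has an \textbf{expansion to order $N$} if it is a finite combination of monomials up to $O(\lambda^N)$.

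\begin{lemma}\label{lem:int}
If $\Phi$ is of class $C^{2N+2}$ on $[0,t_0]^2$ with values in a Banach space, then
\[
\int_{\lambda/t_0}^{t_0}t^{k\nu}(\log t)^l\,\Phi(t,\lambda/t)\,\frac{dt}t
\]
has an expansion to order $N$.
\end{lemma}
\begin{proof}
By Taylor's formula in each variable, $\Phi(t,t')$ is a sum of terms $t^at'^b$, $t'^b\psi(t)$ and $t^a\psi(t')$, with $a,b\le N$ and $\psi(t)=O(t^{N+1})$, and of a remainder $O((tt')^{N+1})$. The first kind gives $\lambda^b$, and $\lambda^{k\nu+a}$ times a polynomial in $\log\lambda$. For the second kind, extending the integral down to $0$ costs $O(\lambda^N)$ and leaves a multiple of $\lambda^b$. For the third, substitute $t=\lambda/t'$. If $k\nu+a\ge N+1$, the integral is $O(\lambda^N)$. Otherwise we extend it down to $t'=0$ at cost $O(\lambda^N)$, and get $\lambda^{k\nu+a}$ times a polynomial in $\log\lambda$. The remainder contributes $O(\lambda^N)$.
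\end{proof}

\subsection{Approximate solutions}
Large steps can jump over the axes, which creates boundary layers. Let $M_j=-\min_ss_j$ and $\mathcal Q=\{x\in\Z^2:x_j\ge1-M_j,\ j=1,2\}$. A walk leaving $\VE$ lands in one of the strips $\mathcal Q_1=\mathcal Q\cap\{x_2\le0\}$ and $\mathcal Q_2=\mathcal Q\cap\{x_1\le0\}$.

\begin{lemma}\label{lem:layer}
For $j=1,2$ and small $\xi$ there are functions $\chi_j(\xi)\ne0$ and $\beta_j(\xi;x)=e^{-\xi_jx_j}b_j(\xi;x_{3-j})$, $x\in\mathcal Q$, analytic in $\xi$, with $|b_j(\xi;n)|\le Ce^{-cn}$ and the following properties. We have $\triangle_0\beta_j=\ell(\xi)\beta_j$ on $\VE$, and $\chi_j\cdot(e^{-\xi\cdot x}+\beta_j)$ is invariant under $\iota_j$ for $x\in\mathcal Q_j$. For small steps, $\chi_j=1$ and $\beta_j=0$.
\end{lemma}
\begin{proof}
Let $j=1$, $M=M_2$, and consider the polynomial $w^M(\sum p_se^{-s_1\xi_1}w^{s_2}-1-\lambda)$ in $w$. For $\xi_1=\lambda=0$ its only zero on the unit circle is a double zero at $1$. For $\xi_1=0$ and small $\lambda>0$ it has $M$ zeros in the unit disk by Rouch\'e's theorem, and the double zero splits into real zeros on either side of $1$. So for small $\xi$ and $\lambda=\ell(\xi)$, its zeros are $\zeta=e^{-\xi_2}$, $\zeta'=\zeta\circ\iota_1$, some $M-1$ zeros in a fixed disk $|w|<r_0<1$, and zeros outside the unit disk. Let $\Pi$ be the monic polynomial with these $M-1$ zeros. Its coefficients are analytic in $\xi$ and invariant under $\iota_1$. Put
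\[
\chi_1=\frac{\zeta^{M-1}}{\Pi(\zeta)},\qquad
\chi_1b_1(\xi;n)=\frac{\zeta-\zeta'}{4\pi i}\oint_{|w|=r_0}\frac{w^{n+M-1}\,dw}{(w-\zeta)(w-\zeta')\Pi(w)} .
\]
The bound is clear, and the equation for $\beta_1$ follows from Cauchy's theorem. For $1-M\le n\le0$ the integrand is $O(w^{-2})$ at infinity, so its residues sum to $0$. This reads $\chi_1\zeta^n-(\chi_1\zeta^n)\circ\iota_1+2\chi_1b_1=0$. As $\chi_1b_1$ changes sign under $\iota_1$, the invariance follows.
\end{proof}

\begin{lemma}\label{lem:W}
Given $k,N\ge1$ and $\gamma\ge0$, there are bounded functions $W_k(\lambda)$ on $\VE$, for small $\lambda>0$, such that:
\begin{enumerate}
\item[(a)] $W_k$ has an expansion to order $N$ in some $X_A$;
\item[(b)] $f_k=(\lambda-\triangle)W_k$ has an expansion to order $N$ in $Y_\gamma$;
\item[(c)] the limit $W_k(0)$ tends to $0$ at infinity, and equals $\Gamma(k\nu)(z^{-k\nu}-\bar z^{-k\nu})+o(r^{-k\nu})$ in every closed subsector of $\K$.
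\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The density.} Let $\mathcal F_L$ consist of the finite sums of terms $u^{k\nu}(\log u)^lA$ and $v^{k\nu}(\log v)^lA$, with $A(u,v)$ analytic and vanishing to order $L$ at $0$. On forms $\eta=F\,du/u$ along the curves $uv=\lambda$, define involutions $T_j\eta=\chi_j\,\iota_j^*(\eta/\chi_j)$. By (\ref{eq:iota}) they act on $F$ by $T_jF=-J_j\cdot F\circ\iota_j$, with $J_j$ analytic and $J_j(0)=1$, and they preserve $\mathcal F_L$. Since $e^{2ik\nu\theta}=1$, we have for a polynomial $P$, modulo $\mathcal F_{a+b+1}$,
\[
(T_1T_2-1)\,u^{k\nu+a}v^bP(\log u)\equiv u^{k\nu+a}v^b\big[e^{-2i\theta(a-b)}P(\log u-2i\theta)-P(\log u)\big].
\]
The map sending $P$ to the bracket is onto the polynomials. Starting from $u^{k\nu}$ and correcting degree by degree, we find for any $L$ some $F_0\in u^{k\nu}+\mathcal F_1$ with $T_1T_2F_0-F_0\in\mathcal F_L$. Then $F=F_0+T_1F_0$ satisfies
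\[
F\in u^{k\nu}-v^{k\nu}+\mathcal F_1,\qquad T_1F=F,\qquad T_2F-F\in\mathcal F_L .
\]

\emph{The integral.} Fix a small $t_0$. Let $\mathcal L$ be the path $u=te^{-i\theta/2}$, $v=t'e^{i\theta/2}$, where $t'=\lambda/t$ and $t$ runs from $\lambda/t_0$ to $t_0$. With $\eta=F\,du/u$, put
\[
W(x)=\int_{\mathcal L}\big(e^{-\xi\cdot x}+\beta_1+\beta_2\big)\,\eta\qquad(x\in\mathcal Q),
\]
and let $W_k$ be the restriction of $W$ to $\VE$. As $\theta<\pi$, we have $\Re\xi_j\ge c(t+t')$ for all $(t,t')\in[0,t_0]^2$. So $W_k$ is bounded, and the derivatives of order $n$ of the bracket in $(t,t')$ are $O(\br x^n)$. Lemma~\ref{lem:int}, with $t$ and $t'$ exchanged for the terms in $v^{k\nu}$, gives (a).

By dominated convergence, $W_k(0)$ is the sum of an integral over $v=0$, $0<t<t_0$, and one over $u=0$, $0<t'<t_0$. In both, the bracket is $O(e^{-c(t+t')r})$, and in a closed subsector the $\beta_j$ are exponentially small. Rescaling $t$ and $t'$ by $r$ gives (c).

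\emph{The error.} We have $\triangle_0W=\lambda W$ on $\VE$, so $f_k(x)=\sum_{x+s\notin\VE}p_sW(x+s)$. It therefore suffices to expand $W$ on each strip $\mathcal Q_j$, in the norm of $Y_\gamma$. With $\eta^\pm=(\eta\pm T_j\eta)/2$,
\[
W=\int_{\mathcal L}\beta_{3-j}\,\eta+\int_{\mathcal L}(e^{-\xi\cdot x}+\beta_j)\,\eta^-+\int_{\mathcal L}(e^{-\xi\cdot x}+\beta_j)\,\eta^+ .
\]
On $\mathcal Q_j$, $\beta_{3-j}$ is an analytic function of $\xi$ with exponentially decaying values, so Lemma~\ref{lem:int} applies to the first integral. The density of $\eta^-$ lies in $\mathcal F_L$. If $A$ vanishes to order $L$, the derivatives of order $n\le L$ of $Ae^{-\xi_jx_j}$ are $O(\br x^{n-L})$ on $\mathcal Q_j$. So for large $L$, Lemma~\ref{lem:int} applies to the second integral too.

The third integrand is an $\iota_j$-invariant holomorphic form, so it has the same integral over $\iota_j\mathcal L$. The paths $\mathcal L$ and $\iota_j\mathcal L$ run in opposite directions between $|v|\approx t_0$ and $|u|\approx t_0$. We close them up by two straight segments in the plane of $\log u$. By Cauchy's theorem, the third integral is $-\frac12$ times the integral over these segments. Their ends depend analytically on $\lambda$ in the coordinates $\log u$ and $\log v$ respectively. On one segment $|u|\asymp t_0$ and $|\arg u+\theta_j|\le\theta/2+O(t_0)$. On the other, $|v|\asymp t_0$ and $|\arg v-\theta_j|\le\theta/2+O(t_0)$. Hence $\Re\xi_j\ge ct_0$ on both, and the integrand decays exponentially along $\mathcal Q_j$. The result is a $Y_\gamma$-valued analytic function of $\lambda$, plus finitely many such functions multiplied by $\lambda^{k\nu}\log^l\lambda$. This proves (b).
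\end{proof}

\begin{lemma}\label{lem:triang}
Take $W_1,\dots,W_{k_0}$ as in Lemma~\ref{lem:W}, with $\gamma>\max(2,k_0\nu)$. Then $(f_k(0),h_1^{*l})=0$ for $l<k\le k_0$, and $(f_k(0),h_1^{*k})\ne0$.
\end{lemma}
\begin{proof}
Suppose $g=\sum c_kf_k(0)$ is orthogonal to $h_1^{*1},\dots,h_1^{*l}$, where $l\le k_0$. Choose $\gamma_1\in(l\nu,(l+1)\nu)$ with $2\le\gamma_1\le\gamma$. Lemma~\ref{lem:dual} gives $w\in Y_{\gamma_1-2}$ with $-\triangle w=g$, and the maximum principle gives $w=\sum c_kW_k(0)$. By Lemma~\ref{lem:W}(c), this lies in $Y_{\gamma_1-2}$ only if $c_1=\dots=c_l=0$.

So every leading square block of the pairing matrix is invertible. We can thus make $f_k(0)-\sum_{i<k}c_if_i(0)$ orthogonal to all $h_1^{*l}$ with $l<k$, and then all $c_i$ vanish by the above. The matrix is therefore triangular, with nonzero diagonal.
\end{proof}

\subsection{The expansion}
\begin{lemma}\label{lem:res}
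For every $N$ there are $\gamma$ and $A$ such that $G_\lambda$ has an expansion to order $N$ as an operator from $Y_\gamma$ to $X_A$. Its constant term $G_0$ maps $Y_\gamma$ to bounded functions.
\end{lemma}
\begin{proof}
The claim holds for $N=-1$, with the empty expansion. Assume it for $N$ and some $\gamma_0\ge0$; we prove it for $N+\frac12$. Take $\gamma>\gamma_0+2$ which is not an exponent. For $k\nu<\gamma$, take the $W_k$ of Lemma~\ref{lem:W} for $\gamma$ and an order at least $N+2$. By Lemmas~\ref{lem:triang} and~\ref{lem:dual}, each $g\in Y_\gamma$ can be written as $g=\sum c_kf_k(0)-\triangle w$, where $c_k\in\mathbb C$ and $w\in Y_{\gamma-2}$ depend linearly and boundedly on $g$. Applying $\lambda-\triangle$ to both sides, one checks that
\begin{equation}\label{eq:iter}
G_\lambda g=w+\sum c_kW_k(\lambda)-\lambda G_\lambda w-\sum c_kG_\lambda\big(f_k(\lambda)-f_k(0)\big).
\end{equation}
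Insert the expansions of $W_k$ and $f_k$. The remainder of $f_k$ contributes $O(\lambda^{N+1})$. In every other occurrence, $G_\lambda$ is applied to an element of $Y_{\gamma_0}$ and multiplied by a monomial of exponent at least $1$. So the induction hypothesis gives the order $N+\frac12$. The constant term is $w+\sum c_kW_k(0)$, which is bounded.
\end{proof}

Let $\Lambda'$ be the lattice generated by the differences of steps, and fix $s_0\in\mathcal S$. The quotient $\Lambda/\Lambda'$ is cyclic of some order $\mathfrak p$, the period. We call $n$ \emph{admissible} for $x,y$ if $y-x\in ns_0+\Lambda'$. The admissible $n$ form one class modulo $\mathfrak p$, and $q(x,y;n)=0$ for all other $n$.

\begin{theorem}\label{thm:exp}
For every walk in the quarter plane satisfying (i) and (ii), there are functions $V_{\sigma,l}$, $\sigma\in\mathcal E$, $0\le l\le l_\sigma$, with the following property. For each $N$ there are $A$ and $C$ such that, for all $x,y\in\VE$ and all admissible $n\ge2$,
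\[
\Big|q(x,y;n)-\sum_{\sigma<N}\sum_{l\le l_\sigma}V_{\sigma,l}(x,y)\frac{\log^ln}{n^{1+\sigma}}\Big|\le\frac{C\br x^A\br y^A}{n^N}.
\]
Each $V_{\sigma,l}$ is a finite linear combination of products $h_a^k(x)\,h_b^{*k'}(y)$ with $a,b\le\sigma-\nu+1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:res}, the kernel of the resolvent has an expansion
\begin{equation}\label{eq:G}
G_\lambda(x,y)\sim\sum g_{\sigma,l}(x,y)\,\lambda^\sigma\log^l\lambda\qquad(\lambda\downarrow0),
\end{equation}
in which each coefficient and each remainder is polynomially bounded in $x$ and $y$. We first extend it to complex $\lambda$.

Let $\hat p(\eta)=\sum p_se^{is\cdot\eta}$ on the dual torus of $\Lambda$, and let $\mathcal N$ be the convex hull of its range. By Plancherel's formula, $\mathcal N$ contains the numerical range of $1+\triangle$ on $\ell^2(\VE)$. So $G_\lambda$ is analytic for $1+\lambda\notin\mathcal N$, with norm at most $1/\dist(1+\lambda,\mathcal N)$. The set $\mathcal N$ meets the unit circle only in the $\mathfrak p$-th roots of unity, and is invariant under multiplication by them. The zero drift gives $|\Im\hat p|\le C(1-\Re\hat p)$, and this inequality passes to $\mathcal N$. Hence $|G_\lambda(x,y)|\le C/|\lambda|$ in a sector $|\arg\lambda|\le\vartheta$ with $\vartheta>\pi/2$.

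The remainder of order $N$ in (\ref{eq:G}) is thus $O(1/|\lambda|)$ near $0$ in this sector, and $O(\lambda^N)$ on the positive axis. The function $(1-|\arg\lambda|/\vartheta)\log|\lambda|$ is harmonic on each half of the sector. By the Phragm\'en--Lindel\"of principle, the remainder is $O(|\lambda|^{-1+N(1-|\arg\lambda|/\vartheta)})$. As $N$ is arbitrary, (\ref{eq:G}) holds in every smaller sector, still with polynomial bounds in $x,y$.

Now $\sum_nq(x,y;n)t^n=t^{-1}G_{(1-t)/t}(x,y)$. By the above, this function is analytic in a disk of radius larger than $1$, indented by acute sectors at the $\mathfrak p$-th roots of unity. For admissible $n$, these singularities contribute equally. We apply the transfer theorems \cite[Thms.~VI.2, VI.3, VI.5]{FS}. A remainder $O(|1-t|^N)$ contributes $O(n^{-1-N})$, and pure integer powers of $\lambda$ contribute nothing. Any other monomial $\lambda^\sigma\log^l\lambda$, which we call singular, gives terms $n^{-1-\sigma-j}\log^{l'}n$ with $j\ge0$ and
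\begin{equation}\label{eq:transfer}
l'\le l\ \text{ if }\sigma\notin\Z,\qquad l'\le l-1\ \text{ if }\sigma\in\Z .
\end{equation}
For $j=0$, the highest power of $\log n$ allowed here has a nonzero coefficient. This proves the expansion, and $V_{\sigma,l}$ is a finite combination of singular coefficients $g_{\sigma-j,l'}$.

Finally, the resolvent equations give $\triangle_xg_{\sigma,l}=g_{\sigma-1,l}=\triangle_y^*g_{\sigma,l}$ for $(\sigma,l)\ne(0,0)$. Singular monomials have $\sigma\ge\nu$. So their coefficients are $\lfloor\sigma-\nu+1\rfloor$-polyharmonic in each variable, and Thm.~\ref{thm:basis} applies.
\end{proof}

\noindent\textbf{Remark:} Consider any finite step set with positive weights $\omega_s$ which lies in no closed half-plane through $0$. Let $c$ minimize $\sum\omega_se^{s\cdot c}$, with minimum $\mu$. Then $p_s=\omega_se^{s\cdot c}/\mu$ has zero drift, and the weighted number of walks from $x$ to $y$ is $\mu^ne^{c\cdot(x-y)}q(x,y;n)$. For small steps, the two groups are conjugate. So Thm.~\ref{thm:exp} and Thm.~\ref{thm:logs} below cover path counting with arbitrary drift.

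\section{Logarithmic terms}\label{sec:logs}
In the family studied in \cite{ENR}, logarithms arise from an exponent that varies with the counting variable. In our notation this exponent is $\pi/\theta(\lambda)$, and it decides the question for all small-step models.

\begin{theorem}\label{thm:logs}
Assume small steps. If the group is finite, then $V_{\sigma,l}=0$ for all $l\ge1$. If it is infinite, then there are nonzero functions $V_{\sigma,l}$ with arbitrarily large $l$.
\end{theorem}
\begin{proof}
Use the coordinates of Lemma~\ref{lem:normal}. Write $\pi/\theta(\lambda)=\nu+\varepsilon(\lambda)$ and $\mu=k(\nu+\varepsilon)$. The density $F=u^\mu-v^\mu$ satisfies $T_1F=T_2F=F$ exactly. On $\mathcal L$ we may expand $u^{k\varepsilon}$ and $v^{k\varepsilon}$ in powers of $\varepsilon\log u$ and $\varepsilon\log v$, which are $O(\lambda\log\lambda)$. So the proof of Lemma~\ref{lem:W} applies to $W_k=\int_{\mathcal L}e^{-\xi\cdot x}F\,du/u$, for all $N$ and $\gamma$ at once.

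From now on, $G,W_k,f_k$ denote the complete expansions, viewed as formal series. The coefficients of $f_k$ lie in every $Y_\gamma$, and $Gf_k=W_k$. Let $\partial$ be the derivation which differentiates with respect to $\log\lambda$ and keeps the powers of $\lambda$ fixed. With $u_0=t_0e^{-i\theta/2}$ and $v_0=t_0e^{i\theta/2}$,
\[
\int_{\mathcal L}u^{\mu+a}v^b\,\frac{du}u=\frac{\lambda^bu_0^{\mu+a-b}-\lambda^{\mu+a}v_0^{b-a-\mu}}{\mu+a-b},
\]
understood as a limit if the denominator vanishes. As $\partial\lambda^\mu=k\varepsilon\lambda^\mu$, termwise integration gives
\begin{equation}\label{eq:dW}
\partial W_k=\lambda^\mu\sum_{a,b\ge0}\lambda^a\,\frac{k\varepsilon}{\mu+a-b}\,\big(e_{ba}u_0^{b-a-\mu}-e_{ab}v_0^{b-a-\mu}\big),
\end{equation}
where the fraction is read as $1$ if $b=k\nu+a$.

\emph{Finite group.} Here $\varepsilon=0$. If $k\nu\notin\Z$, then $\partial W_k=0$. If $j=k\nu\in\Z$, then $W_k$ has only integer exponents and $\partial W_k=\lambda^j(E_j-E_{-j})$. By Thm.~\ref{thm:poly} this is annihilated by $\lambda-\triangle$. So $\partial f_k=0$ in both cases. By induction in (\ref{eq:iter}), logarithms enter $G$ only through terms $W_k$ multiplied by log-free series. Hence $\partial^2G=0$, and the coefficients $g_{\sigma,1}$ of $\partial G$ are polynomials in $x$. The reversed walk has a conjugate group, so they are also polynomials in $y$.

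Suppose that $g_{\sigma,1}\ne0$ for some $\sigma\notin\Z$, and take the least such $\sigma$. For some $x$, $g_{\sigma,1}(x,\cdot)$ is then a nonzero polynomial annihilated by $\triangle^*$. By Thm.~\ref{thm:basis} it equals $\sum_{l\le k}c_lh_1^{*l}$ with $c_k\ne0$, where $k\nu$ is its degree and thus an integer. For this $k$, both $f_k$ and $\partial W_k$ have only integer exponents. The coefficient of $\lambda^\sigma$ in $(\partial G)f_k=\partial W_k$ therefore gives $(g_{\sigma,1}(x,\cdot),f_k(0))=0$, contradicting Lemma~\ref{lem:triang}. So $\log\lambda$ occurs only to the first power and with integer exponents. By (\ref{eq:transfer}), no $\log n$ appears.

\emph{Infinite group.} Here $\varepsilon\not\equiv0$. Let $Z=\partial W_1$ and $\tilde Z=\partial f_1=(\lambda-\triangle)Z$. By (\ref{eq:dW}), $\partial Z=\varepsilon Z$, and hence $\partial\tilde Z=\varepsilon\tilde Z$. The leading term of $Z$ is a pure power of $\lambda$, and its coefficient $Z_0$ is unbounded. Indeed, if $\nu\in\Z$, then $Z_0=e_{\nu0}-e_{0\nu}$ is a polynomial of degree $\nu$. Otherwise $Z_0$ is a nonzero multiple of
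\[
\sum_{b\ge0}\frac{e_{0b}v_0^{b-\nu}-e_{b0}u_0^{b-\nu}}{b-\nu}
=\mathrm{f.p.}\!\int_0^{v_0}e^{-\xi(0,v)\cdot x}\frac{dv}{v^{1+\nu}}-\mathrm{f.p.}\!\int_0^{u_0}e^{-\xi(u,0)\cdot x}\frac{du}{u^{1+\nu}} .
\]
Writing the finite parts as loop integrals and rescaling by $r$, Hankel's formula shows that this is $\Gamma(-\nu)(\bar z^\nu-z^\nu)+o(r^\nu)$.

Suppose that $\partial^LG=0$ for some $L$. For $j\ge L$, apply $\partial^{j+1}$ to $Gf_1=W_1$ and cancel $\varepsilon^{j-L}$. This gives
\[
\varepsilon^LZ=\sum_{i<L}\binom{j+1}i\varepsilon^{L-i}(\partial^iG)\tilde Z .
\]
Both sides are polynomials in $j$, so we may set $j=-1$ and obtain $Z=G\tilde Z$. Let $\tilde Z_0$ be the coefficient of $\tilde Z$ at the leading power of $Z$; it lies in every $Y_\gamma$. Then $Z_0=G_0\tilde Z_0$ is bounded by Lemma~\ref{lem:res}, a contradiction.

So for each $L\geq1$ there is a least $\sigma$ with $g_{\sigma,l}\ne0$ for some $l\ge L$. Take the largest such $l$. By (\ref{eq:transfer}), the top term that this monomial contributes to $q(x,y;n)$ cannot cancel. Hence $V_{\sigma,l}\ne0$ if $\sigma\notin\Z$, and $V_{\sigma,l-1}\ne0$ if $\sigma\in\Z$.
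\end{proof}

\section{Outlook/Open Questions}\label{sec:outlook}
\begin{itemize}
\item Thm.~\ref{thm:basis} holds in every dimension, but we have proven the expansion only in the quarter plane. In the octant, Lemmas~\ref{lem:dual} and~\ref{lem:res} would work in the same way if one had the approximate solutions $W_k$. These would need corrections along the edges as well as the faces.
\item Outside the setting of (\ref{eq:explicit}), the $h_n^k$ are obtained as limits of solutions of finite Dirichlet problems. We do not have a closed formula for them.
\item For large steps the involutions $\iota_j$ need not reverse the area form, and we have no criterion for the absence of logarithms.
\item We do not know the largest finite value of $m$ among small-step models. The example in Section~\ref{sec:poly} shows that it is at least $2$.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat. \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}. Springer, 2019.
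\bibitem{AL} M.~Avellaneda and F.-H.~Lin. Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques. \emph{C.~R. Acad. Sci. Paris} 309 (1989), 245--250.
\bibitem{CFR} F.~Chapon, \'E.~Fusy and K.~Raschel. Polyharmonic functions and random processes in cones. AofA 2020; arXiv:2001.07149.
\bibitem{DEW} D.~Denisov, N.~Elizarov and V.~Wachtel. Harmonic polynomials and other exactly computable characteristics for 2-dimensional random walks in cones. arXiv:2601.03866.
\bibitem{DTW} D.~Denisov, A.~Tarasov and V.~Wachtel. Expansions for random walks conditioned to stay positive. arXiv:2401.09929.
\bibitem{DW} D.~Denisov and V.~Wachtel. Random walks in cones. \emph{Ann. Probab.} 43 (2015), 992--1044.
\bibitem{EHR} A.~Elvey Price, E.~Humbert and K.~Raschel. On the finiteness of the group associated with weighted walks in multidimensional orthants. arXiv:2512.24027.
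\bibitem{ENR} A.~Elvey Price, A.~Nessmann and K.~Raschel. Logarithmic terms in discrete heat kernel expansions in the quadrant. \emph{Ann. Inst. H. Poincar\'e D} 13 (2026), 245--279.
\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem{Ho} V.~H.~Hoang. Discrete harmonic functions for non-symmetric Laplace operators in the quarter plane. arXiv:2201.09985.
\bibitem{HRT} V.~H.~Hoang, K.~Raschel and P.~Tarrago. Constructing discrete harmonic functions in wedges. arXiv:2012.08947.
\bibitem{HR} E.~Humbert and K.~Raschel. Discrete harmonic polynomials in multidimensional orthants. arXiv:2505.19622.
\bibitem{JRS} M.~Josien, C.~Raithel and M.~Sch\"affner. Stochastic homogenization and geometric singularities: a study on corners. \emph{SIAM J. Math. Anal.} 56 (2024).
\bibitem{N} A.~Nessmann. Polyharmonic functions in the quarter plane. \emph{Electron. J. Combin.} 31(3) (2024), P3.18. Section numbers refer to arXiv:2212.07258.
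\bibitem{N2} A.~Nessmann. Polyharmonic functions in the quarter plane (extended abstract). AofA 2022; arXiv:2211.11232.
\bibitem{N3} A.~Nessmann. Full asymptotic expansion for orbit-summable quadrant walks and discrete polyharmonic functions. arXiv:2307.11539.
\bibitem{Ra} K.~Raschel. Random walks in the quarter plane, discrete harmonic functions and conformal mappings. arXiv:1301.5716.
\bibitem{Ta} A.~Tarasov. Asymptotic expansions for random walks conditioned to stay positive with arbitrary endpoints. arXiv:2610.33612.
\end{thebibliography}

\end{document}
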